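\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{On Milnor's Volume Conjecture for Convex Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Milnor's conjecture on degenerating simplexes for arbitrary
convex polytopes. In hyperbolic space of any dimension $n\geq 3$, the
limit of the dihedral angles decides whether the volume tends to zero.
In the sphere both parts of the conjecture fail: the dihedral angles of
an octahedron do not determine its volume, even up to a bounded factor.
This answers the spherical case of a question of Luo. We also show that
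the dihedral angles of a convex polytope determine the sign of the
curvature of the ambient space.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Milnor's conjecture for polytopes}

Milnor \cite{Mi} made two predictions about the volume of a spherical or
hyperbolic simplex as a function of its dihedral angles. The function
should have a continuous extension to the closure of its domain, and the
extension should vanish exactly at the limits of Euclidean angles. Luo
\cite{Lu2} proved the first, Guo and Luo \cite{GL} proved the second, and
Rivin \cite{Ri2} found other proofs of both. Luo \cite{Lu2} asked whether
continuity persists for convex polytopes of a fixed combinatorial type in
$S^3$ or $H^3$. Rivin \cite{Ri1,Ri2} obtained continuity for classes in
which the angles are known to determine the volume, such as simple
polytopes. For a general polytope the angles give only some entries of
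the Gram matrix of the normals, and no formula expresses the volume in
terms of them. Here we solve the vanishing problem for all convex
hyperbolic polytopes and refute both predictions for spherical ones.

Throughout, $n\geq3$, and $C$ stands for various positive constants that
depend only on $n$. A \emph{polytope} in $S^n$, $\R^n$ or $H^n$ is
compact and convex and has interior points. In $S^n$ it is required to
lie in an open hemisphere. Fix a combinatorial type $\cP$ with facets
$F_1,\dots,F_m$. Let $E$ be the set of unordered pairs $ij$ for which
$F_{ij}=F_i\cap F_j$ is a \emph{ridge}, that is, has dimension $n-2$. A
polytope $P$ of type $\cP$ has a volume $V(P)$ and a vector of dihedral
angles $\theta(P)=(\theta_{ij})\in(0,\pi)^E$. Write $\cY$ and $\cZ$ for
the sets of angle vectors of hyperbolic and of Euclidean polytopes of
type $\cP$. Shrinking a Euclidean polytope to the center of the Klein
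model shows that $\overline{\cZ}\subset\overline{\cY}$.

\begin{theorem}\label{main}
For every combinatorial type $\cP$ there is a continuous function
$\delta:\overline{\cY}\to[0,1)$, vanishing on $\overline{\cZ}$, such that
every hyperbolic polytope $P$ of type $\cP$ satisfies
\begin{equation}\label{bounds}
C^{-1}m^{-2n}\,V(P)^2\ \leq\ \delta(\theta(P))\ \leq\ Cm^4\,V(P)^{2/n}.
\end{equation}
In particular, let $P_k$ be hyperbolic polytopes of type $\cP$ with
$\theta(P_k)\to\theta$. If $\delta(\theta)=0$, for instance if
$\theta\in\overline{\cZ}$, then $V(P_k)\to0$. If $\delta(\theta)>0$, then
$V(P_k)$ is bounded away from $0$.
\end{theorem}

The function $\delta$ is defined below. For simplexes its zero set is
$\overline{\cZ}$, by \cite{GL}. For prisms the zero set is strictly larger
(see section 4), so this change in Milnor's formulation cannot be
avoided. We do not prove that the hyperbolic volume is a single-valued
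function of the angles, and Theorem \ref{main} does not assume it. In
$H^3$ that statement is equivalent to Stoker's conjecture \cite{Be}.

Nothing like Theorem \ref{main} holds in the sphere.

\begin{theorem}\label{sphere}
In every dimension $n\geq3$ there are spherical polytopes $P$, $P_k$,
$P_k'$, all of one combinatorial type, such that
$$\theta(P_k)=\theta(P_k')\ \text{ for all }k,\qquad P_k\to P,\qquad
V(P_k')\to0.$$
For $n=3$ one can take for $P$ the regular octahedron with dihedral angles
$2\pi/3$, whose volume is $\pi^2/12$.
\end{theorem}

Thus Luo's question has a negative answer in $S^3$, and the hypothesis in
\cite{Ri1} that the angles determine the volume can fail. Schlenker
\cite{Sc} showed that spherical polyhedra need not be determined by their
dihedral angles. A deformation with constant angles cannot give Theorem
\ref{sphere}, since by Schl\"afli's formula it keeps the volume constant.

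\subsection*{A substitute for the Gram determinant}

A simplex is spherical, Euclidean or hyperbolic according as
$\det[-\cos\theta_{ij}]$, with diagonal entries $1$, is positive, zero or
negative \cite{Lu1,Mi}. For polytopes we use the following invariant.

Let $Q$ be a Euclidean polytope of the type dual to $\cP$, with the vertex
$q_i$ corresponding to $F_i$. A \emph{weight map} is a continuous map
$w:Q\to\R^m_{\geq0}$ with $\sum w_i=1$ such that $w_i$ vanishes on every
face of $Q$ not containing $q_i$. Call a configuration
$b=(b_1,\dots,b_m)$ of unit vectors in $\R^n$ \emph{essential} if, for
every weight map $w$, the map $\sum w_ib_i:Q\to\R^n$ has a zero. The
choice of $Q$ is immaterial, because two choices are related by a
homeomorphism that respects faces. For $\theta\in[0,\pi]^E$ let
$\lambda(\theta)$ be the supremum of the numbers $l\geq0$ for which some
essential configuration satisfies
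\begin{equation}\label{def}
l\cdot\angle(b_i,b_j)\leq\pi-\theta_{ij}\qquad\text{for all }ij\in E.
\end{equation}
This is a discrete version of Gromov's hyperspherical radius \cite{Gr},
applied to the edges of the polar metric of \cite{HR}. The function in
Theorem \ref{main} is
$$\delta=1-\lambda^{-2}.$$

\begin{theorem}\label{sign}
Let $P$ be a polytope of type $\cP$.
\begin{enumerate}
\item[(a)] If $P$ is spherical, then $\lambda(\theta(P))<1$.
\item[(b)] If $P$ is Euclidean, then $\lambda(\theta(P))=1$.
\item[(c)] If $P$ is hyperbolic with inradius $r$, then
$\lambda(\theta(P))\geq\cosh r>1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{compare}
Let $P$ be a hyperbolic polytope. Let $P'$ be a spherical, Euclidean or
hyperbolic polytope of the same type with
$\theta_{ij}(P')\leq\theta_{ij}(P)$ for all $ij\in E$. Then $P'$ is
hyperbolic and $V(P)\leq Cm^{n+2}V(P')^{1/n}$.
\end{corollary}

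Angles of simplexes in the three geometries were compared in \cite{ALS}.
Parts (a) and (b) are close to Gromov's dihedral extremality for Euclidean
polytopes, which has been proved with Dirac operators (see
\cite{WX,Bi}); the new content lies on the hyperbolic side. Our
arguments are elementary. The idea of combining Wachspress coordinates
\cite{Wa}, the Hessian of the volume \cite{Iz} and a degree argument comes
from Winter's work on edge lengths of Euclidean polytopes \cite{Wi1}; see
also \cite{Wi2} on the infinitesimal Stoker problem. We apply it to the
cone of normals, where the inner product may be indefinite.

Section 2 proves an inequality for essential configurations. Section 3
constructs such configurations from hyperbolic polytopes and estimates
the curvature of polytopes of small volume. Theorems \ref{main},
\ref{sphere} and \ref{sign} are then deduced in sections 4, 5 and 6.

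\section{normal vectors of convex polytopes}

\begin{lemma}\label{cont}
The supremum defining $\lambda$ is finite and attained. The function
$\lambda$ is continuous on $[0,\pi]^E$ and non-increasing in each
variable.
\end{lemma}

\begin{proof}
The set of essential configurations is compact, because $Q$ is compact.
It is not empty. Indeed, place $0$ inside $Q$ and take $b_i=q_i/|q_i|$.
For any weight map, $\sum w_ib_i$ sends each proper face of $Q$ into the
cone over that face, minus the origin. So its restriction to $\partial Q$
is homotopic in $\R^n\setminus\{0\}$ to the inclusion, and it must vanish
somewhere in $Q$.

Weight maps exist: send the barycenter of each face to the uniform weights
on the vertices of that face, and extend linearly over the barycentric
subdivision. Hence a configuration with all $b_i$ equal is not essential.
The graph of $Q$ is connected. By compactness there is therefore
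$\varepsilon>0$ such that each essential configuration has
$\angle(b_i,b_j)\geq\varepsilon$ for some $ij\in E$. Thus
$\lambda\leq\pi/\varepsilon$. Compactness also shows that the supremum is
attained and that $\lambda$ is upper semicontinuous.

Suppose $b$ attains $\lambda(\theta)$ and $0\leq l<\lambda(\theta)$. For
each $ij\in E$, either $b_i=b_j$ or the inequality (\ref{def}) is strict.
So (\ref{def}) remains true near $\theta$, and $\lambda$ is lower
semicontinuous. Monotonicity is clear.
\end{proof}

Let $\kappa=1$ in the spherical case and $\kappa=-1$ in the hyperbolic
case. The ambient space is the quadric $t^2+\kappa|p|^2=1$ in
$\R^{n+1}=\{(p,t)\}$, with $t>0$ when $\kappa=-1$. We denote the linear
functional $(p,t)\mapsto st-a\cdot p$ by $(a,s)$, and we put
$$\langle(a,s),(a',s')\rangle=a\cdot a'+\kappa ss'.$$
This form is positive definite on the functionals that vanish at a given
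point of the ambient space. The cone over a polytope $P$ is
$$\cC=\{z\in\R^{n+1}\mid\nu_i(z)\geq0,\ i=1,\dots,m\},$$
where $\nu_i$ vanishes on $F_i$ and $\langle\nu_i,\nu_i\rangle=1$. In
terms of the exterior angles $\alpha_{ij}=\pi-\theta_{ij}$,
$$\langle\nu_i,\nu_j\rangle=\cos\alpha_{ij}\qquad(ij\in E).$$

Let $\cC^*$ be the cone generated by the $\nu_i$. Fix an interior point
$o$ of $P$. As the dual polytope we take
$$Q=\{T\in\cC^*\mid T(o)=1\},\qquad q_i=\nu_i/\nu_i(o).$$
A functional in $\partial Q$ is non-zero and vanishes at a point of $P$.
Hence
\begin{equation}\label{spacelike}
\langle T,T\rangle>0\qquad\text{for all }T\in\partial Q.
\end{equation}

We need a standard fact about volumes (see \cite[Section 2]{Iz}). Suppose
the inequalities $a_i\cdot p\leq h_i$ define the distinct facets $K_i$ of
a polytope $K\subset\R^n$, simple or not. Then the volume $f(u)$ of
$\{p\mid a_i\cdot p\leq h_i+u_i\text{ for all }i\}$ is a $C^2$ function
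near $u=0$, and at $u=0$
\begin{equation}\label{deriv}
\partial_if=\frac{|K_i|}{|a_i|},\qquad
\partial_i\partial_jf=\frac{|K_{ij}|}{|a_i\wedge a_j|}
\quad\text{if }K_{ij}=K_i\cap K_j\text{ is a ridge}.
\end{equation}
The other mixed derivatives with $i\neq j$ are zero. Here $|\cdot|$
applied to a face is its Euclidean volume in its own dimension.

If $T$ is an interior point of $\cC^*$, then $\cC\cap\{T=1\}$ is a
polytope of type $\cP$. Give the hyperplane $\{T=1\}$ any Euclidean
structure, and let $f(u)$ be the volume of
$\{z\mid T(z)=1,\ \nu_i(z)+u_i\geq0\text{ for all }i\}$. Define
$$W_i(T)=\frac{\partial_if(0)}{nf(0)},\qquad
B_{ij}(T)=\frac{\partial_i\partial_jf(0)}{n(n-1)f(0)}.$$
These are homogeneous in $T$ of degrees $1$ and $2$. By (\ref{deriv}),
$B_{ij}>0$ for $ij\in E$, and the other off-diagonal entries vanish. Also
$W_i(T)\nu_i(o)/T(o)$ is the proportion of the volume of $\cC\cap\{T=1\}$
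occupied by the pyramid with apex $o/T(o)$ over the $i$-th facet. So $W_i$
is positive and continuous.

\begin{lemma}\label{ineq}
For every interior point $T$ of $\cC^*$ we have $\sum W_i(T)\nu_i=T$.
Moreover, all unit vectors $b_1,\dots,b_m$ in $\R^n$ satisfy
\begin{equation}\label{key}
2\sum_{ij\in E}B_{ij}(T)\,(b_i\cdot b_j-\cos\alpha_{ij})\ \leq\
\Big|\sum_iW_i(T)b_i\Big|^2-\langle T,T\rangle.
\end{equation}
\end{lemma}

\begin{proof}
For small $z\in\R^{n+1}$, the polytope corresponding to $u_i=\nu_i(z)$ is a
translate of $\cC\cap\{T=1+T(z)\}$. Therefore
$$f(\nu_1(z),\dots,\nu_m(z))=(1+T(z))^nf(0).$$
Differentiating once and twice at $z=0$ gives $\sum W_i\nu_i=T$ and
$\sum_{i,j}B_{ij}\,\nu_i\otimes\nu_j=T\otimes T$. In particular
\begin{equation}\label{trace}
\sum_{i,j}B_{ij}\langle\nu_i,\nu_j\rangle=\langle T,T\rangle.
\end{equation}
By the Brunn--Minkowski inequality, $f^{1/n}$ is concave near $0$. For its
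Hessian this means that $\sum_{i,j}B_{ij}u_iu_j\leq(\sum W_iu_i)^2$ for all
$u\in\R^m$. Apply this to each coordinate of the vectors $b_i$ and add:
$$\sum_{i,j}B_{ij}\,b_i\cdot b_j\leq\Big|\sum_iW_ib_i\Big|^2.$$
Now subtract (\ref{trace}). The diagonal terms cancel, and (\ref{key})
remains.
\end{proof}

\begin{lemma}\label{balance}
Let $b$ be an essential configuration with
$\angle(b_i,b_j)\leq\alpha_{ij}$ for all $ij\in E$. Then there is an
interior point $T$ of $\cC^*$ such that
\begin{equation}\label{balanced}
0\ \leq\ 2\sum_{ij\in E}B_{ij}(T)\,(b_i\cdot b_j-\cos\alpha_{ij})\ \leq\
-\langle T,T\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Phi(T)=\sum W_i(T)b_i$ on the interior of $Q$. We first show that
$\inf|\Phi|=0$.

Fix an interior point $T_0$ of $Q$. For $T\in Q$ and $0<s<1$ write
$T^s=sT+(1-s)T_0$. If $G$ is a face of $Q$ with $q_i\notin G$, there is
$z\in P$ such that $\nu_i(z)>0$ and every $T\in G$ vanishes at $z$. Since
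$\sum W_j(T^s)\nu_j=T^s$,
$$W_i(T^s)\,\nu_i(z)\leq T^s(z)=(1-s)T_0(z)\qquad(T\in G).$$
Given $\varepsilon>0$, we can thus choose $s$ so that
$W_i(T^s)\leq\varepsilon$ on $G$ for all such pairs $(G,i)$. If
$\varepsilon$ is small, the functions
$$T\longmapsto\max\{W_i(T^s)-\varepsilon,\,0\}$$
have no common zero, because $\sum W_i(T^s)\nu_i(o)=1$. Dividing them by
their sum gives a weight map. As $b$ is essential, there is $T\in Q$ with
$\sum\max\{W_i(T^s)-\varepsilon,0\}\,b_i=0$. Then
$|\Phi(T^s)|\leq m\varepsilon$.

So there are interior points $T_k$ of $Q$ with $\Phi(T_k)\to0$, and we may
assume that $T_k\to T\in Q$. The left side of (\ref{key}) is non-negative
by hypothesis. Hence $\langle T_k,T_k\rangle\leq|\Phi(T_k)|^2$, and
$\langle T,T\rangle\leq0$. By (\ref{spacelike}), $T$ is an interior point
of $Q$. Thus $\Phi(T)=0$ by continuity, and (\ref{key}) becomes
(\ref{balanced}).
\end{proof}

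\section{degenerate hyperbolic polytopes}

In this section $\kappa=-1$ and $P$ is a hyperbolic polytope of type
$\cP$. To use the \emph{Klein model centered at} $x\in H^n$, we move $x$ to
$(0,1)$ by an isometry and identify $P$ with $K=\cC\cap\{t=1\}$. This is a
polytope in the open unit ball of $\R^n$. Write $\nu_i=(a_i,h_i)$, so that
$K=\{p\mid a_i\cdot p\leq h_i\text{ for all }i\}$.

\begin{lemma}\label{short}
If $P$ contains a ball of radius $r$, then there is an essential
configuration $b$ with $\cosh r\cdot\angle(b_i,b_j)\leq\alpha_{ij}$ for
all $ij\in E$.
\end{lemma}

\begin{proof}
Use the Klein model centered at the center of the ball. Let $h$ be the
support function of $K$ and put $\rho=\tanh r$. Then $h(a)\geq\rho|a|$, and
$h$ has a Lipschitz constant $\rho_1<1$. The boundary of $\cC^*$ is the
graph of $h$, and the proper faces of $\cC^*$ project to the normal cones
of $K$. If $a,a'\neq0$ lie in one normal cone, then $(a,h(a))$ and
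$(a',h(a'))$ lie in a subspace on which $\langle\,,\rangle$ is positive
definite. Denote the angle between them by $\angle_h(a,a')$. Thus
$\angle_h(a_i,a_j)=\alpha_{ij}$ for $ij\in E$.

We claim that there is a continuous map
$\Psi:\R^n\setminus\{0\}\to S^{n-1}$, constant on rays and of degree one on
$S^{n-1}$, such that
\begin{equation}\label{contract}
\cosh r\cdot\angle(\Psi(a),\Psi(a'))\leq\angle_h(a,a')
\end{equation}
whenever $a,a'$ lie in one normal cone.

Average the functions $h\circ R$, $R\in SO(n)$, against smooth probability
densities concentrating at the identity. This gives convex functions
$\tilde h_k$, homogeneous of degree one and smooth away from $0$, that
converge to $h$ locally uniformly. They satisfy
$\tilde h_k(a)\geq\rho|a|$ and $|\nabla\tilde h_k|\leq\rho_1$. Fix $k$, put
$$g_s(a)=(1-s)\rho|a|+s\tilde h_k(a)\qquad(0\leq s\leq1),$$
and consider on $\R^n\setminus\{0\}$ the equation
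$$\frac{da}{ds}=\sigma\,\nabla g_s(a),\qquad
\sigma=\frac{\tilde h_k(a)-\rho|a|}{1-|\nabla g_s(a)|^2}\geq0.$$
The right side is smooth and homogeneous of degree one in $a$. So the flow
exists for $0\leq s\leq1$ and commutes with dilations. Along a trajectory,
the point $X=(a,g_s(a))$ satisfies
$$\frac{dX}{ds}=\sigma N,\qquad N=(\nabla g_s(a),1).$$
Euler's identity gives $\langle X,N\rangle=0$, so $\langle X,X\rangle$ is
constant. For a one-parameter family of trajectories, let a prime denote
the derivative in the parameter. Then $\langle X',N\rangle=0$, and
therefore
\begin{equation}\label{monotone}
\frac{d}{ds}\langle X',X'\rangle=2\sigma\langle X',N'\rangle
=2\sigma\,D^2g_s(a',a')\geq0.
\end{equation}

Let $\Psi_k$ send the value $a(1)$ of a trajectory to $a(0)/|a(0)|$. It is
constant on rays and has degree one. The locus $\langle X,X\rangle=1$ in
the graph of $g_0$ is a round sphere of radius $\cosh r$. Take any smooth
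curve $a(u)$, $0\leq u\leq1$, in $\R^n\setminus\{0\}$, and put
$X(u)=(a(u),\tilde h_k(a(u)))$. Applying (\ref{monotone}) to the
normalized curve $X/\sqrt{\langle X,X\rangle}$, we get
\begin{equation}\label{length}
\cosh r\cdot\operatorname{length}(\Psi_k\circ a)\leq\int_0^1
\frac{\sqrt{\langle X,X\rangle\langle X',X'\rangle-\langle X,X'\rangle^2}}
{\langle X,X\rangle}\,du.
\end{equation}
For a curve in $S^{n-1}$ the integrand is at most
$|a'|/\sqrt{1-\rho_1^2}$. So the $\Psi_k$ are uniformly Lipschitz on
$S^{n-1}$, and a subsequence converges uniformly to a map $\Psi$ of degree
one. Now let $a(u)$ be a segment in a normal cone. The convex functions
$\tilde h_k(a(u))$ converge to the affine function $h(a(u))$, so their
derivatives converge boundedly on $(0,1)$. The right side of
(\ref{length}) therefore tends to the angle $\angle_h$ between the
endpoints. This proves the claim.

Put $b_i=\Psi(a_i)$. By (\ref{contract}) the required inequalities hold,
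and it remains to see that $b$ is essential. Let $w$ be a weight map. For
$T\in\partial Q$ put
$$Y(T)=\sum w_i(T)\nu_i,\qquad y(T)=\sum w_i(T)a_i.$$
The point $Y(T)$ is non-zero and lies in the smallest face of $\cC^*$
containing $T$. Hence $y$ is homotopic in $\R^n\setminus\{0\}$ to the
projection $(a,s)\mapsto a$ of $\partial Q$, and $\Psi\circ y$ has degree
$\pm1$. By (\ref{contract}),
$$\Psi(y)\cdot\sum w_ib_i\ \geq\ \sum_{w_i>0}w_i\cos\angle_h(y,a_i)
=\frac{\langle Y,\sum w_i\nu_i\rangle}{\sqrt{\langle Y,Y\rangle}}
=\sqrt{\langle Y,Y\rangle}>0$$
on $\partial Q$. So $\sum w_ib_i$ is homotopic to $\Psi\circ y$ as a map
$\partial Q\to\R^n\setminus\{0\}$. It must therefore have a zero in $Q$.
\end{proof}

For $x\in H^n$ put $c_x=\cosh\operatorname{dist}(x,\cdot)$. Using
hyperbolic volume elements, define
$$v(x)=\int_Pc_x^{-n-1},\qquad
A(x)=\sum_{ij\in E}\alpha_{ij}\int_{F_{ij}}c_x^{1-n}.$$
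Thus $A(x)$ is a weighted total mean curvature of $\partial P$. In the
Klein model centered at $x$, let $K_{ij}$ be the ridge corresponding to
$F_{ij}$ and let $\beta_{ij}$ be its Euclidean exterior angle. Let
$d_{ij}$ be the hyperbolic distance from $x$ to the totally geodesic
subspace spanned by $F_{ij}$.

\begin{lemma}\label{klein}
We have $v(x)=|K|$, and for $ij\in E$
$$\int_{F_{ij}}c_x^{1-n}=\frac{|K_{ij}|}{\cosh d_{ij}},\qquad
|a_i\wedge a_j|=\sin\alpha_{ij}\cosh d_{ij},\qquad
\beta_{ij}\leq\alpha_{ij}\cosh d_{ij}.$$
\end{lemma}

\begin{proof}
In the Klein model of $H^k$ centered at $x$, the hyperbolic volume element
is $c_x^{k+1}$ times the Euclidean one. This gives $v(x)=|K|$.

Write $d=d_{ij}$, and let $x_1$ be the foot of the perpendicular from $x$
to the span of $F_{ij}$. On this span $c_x=\cosh d\cdot c_{x_1}$. In the
model the span is an $(n-2)$-ball of radius $1/\cosh d$, namely its own
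Klein model centered at $x_1$, scaled by this factor. Hence
$$|K_{ij}|=(\cosh d)^{2-n}\int_{F_{ij}}c_{x_1}^{1-n}
=\cosh d\int_{F_{ij}}c_x^{1-n}.$$

The plane spanned by $\nu_i,\nu_j$ has an orthonormal basis of the form
$(a,s)$, $(a',0)$. Then $|a'|=1$, $a\cdot a'=0$ and $|a|^2=1+s^2$. The span
of $K_{ij}$ has Euclidean distance $|s|/|a|=\tanh d$ from the origin, so
$|a|=\cosh d$. Thus the projection of this plane to $\R^n$ has singular
values $1$ and $\cosh d$. It multiplies areas by $\cosh d$ and angles by
at most $\cosh d$.
\end{proof}

\begin{lemma}\label{curv}
For every $x\in H^n$ we have $v(x)\leq Cm^4V(P)^{2/n}A(x)$.
\end{lemma}

\begin{proof}
Case 1. Suppose $x\in P$, so that $0\in K$. By John's theorem, $K$ contains
a rectangular box with sides $l_1\geq\dots\geq l_n$ and lies in a parallel
box with sides $n^{3/2}l_1,\dots,n^{3/2}l_n$. Put $L=l_1\cdots l_{n-2}$. The
sum $\sum\beta_{ij}|K_{ij}|$ is $2\pi$ times the $(n-2)$-th intrinsic
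volume of $K$, which is monotone under inclusion \cite{Sn}. Comparison
with the inner box gives
\begin{equation}\label{total}
\sum_{ij\in E}\beta_{ij}|K_{ij}|\geq2\pi L.
\end{equation}

Let $0<\varepsilon\leq1/2$, and call a ridge \emph{far} if
$\cosh d_{ij}\geq1/\varepsilon$. A far ridge has Euclidean diameter at most
$2\varepsilon$ and Euclidean distance at least $1/2$ from the origin. So if
there is one, then $1/2\leq\operatorname{diam}K\leq n^2l_1$. Take
coordinate axes parallel to the sides of the boxes. The projection of a
far ridge to a coordinate $(n-2)$-plane lies in a box whose side along the
$k$-th axis is $\min\{2\varepsilon,n^{3/2}l_k\}$. The volume of the ridge is
at most the sum of the volumes of these projections. Therefore
$$|K_{ij}|\leq C\varepsilon\,l_2\cdots l_{n-2}\leq C\varepsilon L,$$
where the middle product is empty if $n=3$.

There are fewer than $m^2$ ridges, and $\beta_{ij}<\pi$. So we can choose
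$\varepsilon=1/(Cm^2)$ such that the far ridges contribute at most $\pi L$
to (\ref{total}). Applying Lemma \ref{klein} to the other ridges gives
$$A(x)\geq\sum_{ij\in E}\frac{\beta_{ij}|K_{ij}|}{\cosh^2d_{ij}}
\geq\pi\varepsilon^2L.$$
Finally, $l_{n-1}l_n\leq(l_1\cdots l_n)^{2/n}\leq|K|^{2/n}\leq V(P)^{2/n}$.
Hence
$$v(x)=|K|\leq CL\,l_{n-1}l_n\leq Cm^4V(P)^{2/n}A(x).$$

Case 2. Suppose $x\notin P$. Let $x_0$ be the point of $P$ nearest to $x$,
at distance $D$. For $z\in P\setminus\{x_0\}$ the angle $xx_0z$ is at least
$\pi/2$. The law of cosines and the triangle inequality give
$$\cosh D\cdot c_{x_0}\leq c_x\leq2\cosh D\cdot c_{x_0}\qquad\text{on }P.$$
Thus $v(x)\leq(\cosh D)^{-n-1}v(x_0)$ and
$A(x)\geq(2\cosh D)^{1-n}A(x_0)$. The inequality for $x$ follows from the
one for $x_0$.
\end{proof}

\section{proof of theorem 1}

Lemma \ref{short} gives $\lambda>1$ on $\cY$. By Lemma \ref{cont},
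$\delta=1-\lambda^{-2}$ is then a continuous function from
$\overline{\cY}$ to $[0,1)$. Let $P$ be a hyperbolic polytope of type
$\cP$ with inradius $r$, and write $\lambda$ and $\delta$ for the values at
$\theta(P)$.

\subsection*{Lower bound}

By Lemma \ref{short}, $\lambda\geq\cosh r$, that is,
$\delta\geq\tanh^2r$. It suffices to show that
\begin{equation}\label{inradius}
V(P)\leq Cm^n\tanh r.
\end{equation}
Each face in a complete flag of $P$ is the intersection of the next larger
face with a facet. So there are at most $m^n$ complete flags, and
barycentric subdivision cuts each of $P$ and $\partial P$ into at most
$m^n$ simplexes. Hyperbolic simplexes of any given dimension at least two
have bounded volume. Hence $V(P)$ and the area of $\partial P$ are at most
$Cm^n$. This proves (\ref{inradius}) for $r\geq1$.

Every point of $P$ is joined to a nearest boundary point by a segment of
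length at most $r$ perpendicular to a facet. Therefore
$$V(P)\leq\operatorname{area}(\partial P)\int_0^r\cosh^{n-1}s\,ds,$$
which proves (\ref{inradius}) for $r\leq1$.

\subsection*{Upper bound}

Choose an essential configuration $b$ with
$\angle(b_i,b_j)\leq\alpha_{ij}/\lambda$ for $ij\in E$. For
$0\leq s\leq\alpha<\pi$, concavity of the sine gives
$\alpha\sin s\geq s\sin\alpha$. So
$$b_i\cdot b_j-\cos\alpha_{ij}\ \geq\
\int_{\alpha_{ij}/\lambda}^{\alpha_{ij}}\sin s\,ds\ \geq\
\tfrac12\,\delta\,\alpha_{ij}\sin\alpha_{ij}.$$
Lemma \ref{balance} now yields an interior point $T$ of $\cC^*$ with
$$0<\delta\sum_{ij\in E}B_{ij}(T)\,\alpha_{ij}\sin\alpha_{ij}\leq
-\langle T,T\rangle.$$
Both sides are homogeneous of degree two in $T$, so we may assume
$\langle T,T\rangle=-1$. As $T$ is positive on $P$, an isometry takes it to
the functional $t$. In other words, $\cC\cap\{T=1\}$ is the polytope $K$ in
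the Klein model centered at some point $x\in H^n$. By (\ref{deriv}) and
Lemma \ref{klein},
$$B_{ij}(T)\sin\alpha_{ij}
=\frac{|K_{ij}|\sin\alpha_{ij}}{n(n-1)\,|K|\,|a_i\wedge a_j|}
=\frac{1}{n(n-1)\,v(x)}\int_{F_{ij}}c_x^{1-n}.$$
We conclude that
$$\delta\,A(x)\leq n(n-1)\,v(x).$$
We have no control over the position of $x$, but Lemma \ref{curv} holds at
every point. It gives $\delta\leq Cm^4V(P)^{2/n}$, and (\ref{bounds}) is
proved.

\subsection*{The zero set}

Let $K$ be a Euclidean polytope of type $\cP$. For small $\varepsilon>0$,
regard $\varepsilon K$ as a hyperbolic polytope in the Klein model. As
$\varepsilon\to0$, its volume tends to $0$ and its angles tend to
$\theta(K)$. By (\ref{bounds}) and continuity, $\delta$ vanishes on $\cZ$,
and hence on $\overline{\cZ}$. The assertions about sequences also follow
from (\ref{bounds}) and continuity. This proves Theorem \ref{main}. \qed

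\medskip

To see that $\delta$ can vanish outside $\overline{\cZ}$, fix a hyperbolic
$(n-1)$-simplex $\Delta$ in the hyperplane $p_n=0$ of the Klein model. The
prisms $\Delta\times[-\varepsilon,\varepsilon]$ have volume tending to $0$
with $\varepsilon$, and their angles converge to a zero $\theta$ of
$\delta$. The $n$ lateral facets are pairwise adjacent. Their matrix
$[-\cos\theta_{ij}]$, with diagonal entries $1$, is the angle Gram matrix
of $\Delta$, which has negative determinant. For a point of
$\overline{\cZ}$ this matrix is positive semi-definite. Hence
$\theta\notin\overline{\cZ}$.

\section{proof of theorem 2}

\subsection*{Dimension three}

We construct the octahedra from their dual cubes. Given $\tau,\rho>0$ and
$0<\chi<\pi/3$, put
$$\gamma=2\cos(\pi/3-2\chi)\in(1,2],\qquad
H=\tau\,\frac{\gamma+1}{\gamma-1}.$$
Let $Q(\tau,\rho,\chi)$ be the convex hull in $\R^3=\mathbf{C}\times\R$ of
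the eight points
$$z_\pm=(0,\pm H),\qquad x_k=(\rho e^{i(2\pi k/3+\chi)},\tau),\qquad
y_k=(\rho e^{i(2\pi k/3-\chi)},-\tau),$$
where $k$ is taken modulo $3$.

This is a combinatorial cube. Indeed, $(H+\tau)/(H-\tau)=\gamma$, so the
affine function
$$(\zeta,s)\longmapsto\frac1\rho\operatorname{Re}
\big(\zeta e^{-i(2\pi k/3+\chi-\pi/3)}\big)-\frac{H-s}{2(H-\tau)}$$
vanishes at $z_+,x_{k-1},y_k,x_k$. Since $|\pi/3-2\chi|<\pi/3$, it is
negative at the other four points. This gives three facets. The symmetry
$(\zeta,s)\mapsto(\bar\zeta,-s)$ gives three more, spanned by
$z_-,y_k,x_k,y_{k+1}$. Each of the six meets four of the others in four
distinct edges. So they are quadrilaterals and form the whole boundary.
The twelve edges are $z_+x_k$, $z_-y_k$, $x_ky_k$ and $x_{k-1}y_k$.

Let $P(\tau,\rho,\chi)\subset S^3$ be the polytope whose functionals $\nu$
are $(q,1)/\sqrt{1+|q|^2}$, where $q$ runs over these eight points. It is
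a combinatorial octahedron. Put $D=1+\rho^2+\tau^2$. The cosines of its
exterior angles are
$$c_1=\frac{1+H\tau}{\sqrt{(1+H^2)D}}$$
at the six edges dual to $z_+x_k$ and $z_-y_k$, and
$$c_2=\frac{1-\tau^2+\rho^2\cos2\chi}{D},\qquad
c_3=\frac{1-\tau^2+\rho^2\cos(2\pi/3-2\chi)}{D}$$
at the edges dual to $x_ky_k$ and $x_{k-1}y_k$ respectively. We find the
value $(c_1,c_2,c_3)=(\frac12,\frac12,\frac12)$ twice, once in the interior
of the parameter space and once at its boundary.

First take $(\tau^2,\rho^2,\chi)=(1/3,\,8/3,\,\pi/6)$. Then $H=3\tau$,
$D=4$ and $c_1=c_2=c_3=1/2$. The polytope $Q$ is the cube $[-1,1]^3$,
rotated. The octahedron $P$ is congruent to
$\{t\geq|p_1|+|p_2|+|p_3|\}\cap S^3$. It is a cell of the regular
tessellation of $S^3$ by $24$ octahedra, so $V(P)=\pi^2/12$.

The map $(\tau^2,\rho^2,\chi)\mapsto(c_1,c_2,c_3)$ is a local
diffeomorphism at this point. To see this, note that at $\chi=\pi/6$ we
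have
$$\partial_\chi H=0,\qquad\partial_\chi c_1=0,\qquad
\partial_\chi c_2=-\partial_\chi c_3\neq0,$$
and $c_2=c_3$ identically in $\tau$ and $\rho$. So it suffices to examine
$(c_1,c_2)$ with $\chi=\pi/6$ fixed. There
$$c_1=\frac{1+3\tau^2}{\sqrt{(1+9\tau^2)D}},\qquad
c_2=\frac{1-\tau^2+\rho^2/2}{D},$$
and at the chosen point
$$\frac{\partial(\log c_1,\log c_2)}{\partial(\tau^2,\rho^2)}=
\begin{pmatrix}1/4&-1/8\\-3/4&0\end{pmatrix}.$$
This matrix is invertible.

Next take $P_k'=P(1/\sqrt3,\,1/k,\,1/k)$. As $k\to\infty$ we have
$\gamma\to1$, $H\to\infty$ and $D\to4/3$. Hence
$$c_1\to\frac{1/\sqrt3}{\sqrt{4/3}}=\frac12,\qquad
c_2,c_3\to\frac{2/3}{4/3}=\frac12.$$
The two facets dual to $z_\pm$ confine $P_k'$ to a lune of angle
$\pi-2\arctan H$. So $V(P_k')\to0$. By the inverse function theorem, for
all large $k$ there is a member $P_k$ of the family with the same
$(c_1,c_2,c_3)$ as $P_k'$, and $P_k\to P$. Then
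$\theta(P_k)=\theta(P_k')$, as required.

\subsection*{Higher dimensions}

If a polytope in $S^3$ has the cone $\cC\subset\R^4$, replace it by the
polytope in $S^n$ with the cone $\cC\times\R^{n-3}_{\geq0}$. The old
dihedral angles are kept, and all the new ones are right angles. The
proportion of the sphere that the polytope occupies is multiplied by
$2^{3-n}$. Applying this to $P$, $P_k$ and $P_k'$ proves Theorem
\ref{sphere}. \qed

\section{proof of theorem 3}

\subsection*{Proof of (a)}
Suppose $P$ is spherical and $\lambda(\theta(P))\geq1$. By Lemma
\ref{cont} there is an essential configuration with
$\angle(b_i,b_j)\leq\alpha_{ij}$ for all $ij\in E$. Lemma \ref{balance}
gives $T\neq0$ with $\langle T,T\rangle\leq0$. This is impossible, because
the form is positive definite for $\kappa=1$.

\subsection*{Proof of (b)}
By Theorem \ref{main}, $1-\lambda^{-2}$ vanishes on $\cZ$.

\subsection*{Proof of (c)}
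Apply Lemma \ref{short} to a largest ball contained in $P$. \qed

\subsection*{Proof of Corollary \ref{compare}}
By monotonicity and (c),
$\lambda(\theta(P'))\geq\lambda(\theta(P))>1$. So $P'$ is hyperbolic by (a)
and (b). Using (\ref{bounds}) for $P$ and for $P'$,
$$V(P)^2\leq Cm^{2n}\delta(\theta(P))\leq Cm^{2n}\delta(\theta(P'))
\leq Cm^{2n+4}V(P')^{2/n}.$$
Taking square roots completes the proof. \qed

\end{document}
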